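# A short proof of the Kuznetsov–Perry theorem on Serre functors of residual categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov and Perry proved that a spherical functor compatible with a rectangular Lefschetz collection restricts to a spherical functor between residual categories, whose twists determine powers of their Serre functors. We give a short proof in full generality. The key is to restrict the functor to a subcategory on which it need not be spherical, but on which its twist factors by the five lemma.

## 1. The theorem

As in [KP], categories are idempotent complete, enhanced, triangulated and linear over a field, and functors are enhanced. Thus morphisms of functors have cones, and are invertible if they are invertible on each object. Subcategories are strictly full and triangulated. An autoequivalence *preserves* a subcategory if it maps it onto itself. Commutation of functors is up to isomorphism.

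We write $\operatorname{Hom}^\bullet(x,y)=\bigoplus_i\operatorname{Hom}(x,y[i])$. A sequence $\mathcal A_1,\dots,\mathcal A_r$ is *semiorthogonal* if $\operatorname{Hom}^\bullet(\mathcal A_j,\mathcal A_i)=0$ for $j>i$.

The left and right adjoints of a functor $F$ are denoted by $F^*$ and $F^!$. Its *cotwist* $K_F$ and *twist* $T_F$ are defined by the unit and counit triangles
$$K_F\to \mathrm{id}\to F^!F,\qquad FF^!\to \mathrm{id}\to T_F .$$
A functor with both adjoints is *spherical* if $K_F$ and $T_F$ are autoequivalences.

**Theorem** ([KP, Theorem 4.1]). *Let $\mathcal C,\mathcal D$ be categories with Serre functors $S_{\mathcal C},S_{\mathcal D}$ and autoequivalences $\alpha,\beta$. Let $\Psi\colon\mathcal C\to\mathcal D$ be a spherical functor with cotwist $K$ and twist $T$, such that $\Psi\alpha\cong\beta\Psi$. Let $\mathcal B\subset\mathcal C$ be admissible and put $\mathcal B_i=\alpha^i(\mathcal B)$. Assume that, for some $1\le d\le m$,*
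$$\mathcal C=\langle\mathcal R,\mathcal B_0,\dots,\mathcal B_{m-1}\rangle,\qquad S_{\mathcal C}(\mathcal B)=\mathcal B_{-m},\tag{H1}$$
$$K(\mathcal B)=\mathcal B_{-d}.\tag{H2}$$
*Put $n=m-d$ and $c=\gcd(d,m)$.*

**(i)** *If $n>0$, then $\Psi|_{\mathcal B}$ is fully faithful with admissible image $\mathcal B'$, and there is a semiorthogonal decomposition*
$$\mathcal D=\langle\mathcal R',\mathcal B'_0,\dots,\mathcal B'_{n-1}\rangle,\qquad \mathcal B'_i=\beta^i(\mathcal B')=\Psi(\mathcal B_i).$$
*If $n=0$, put $\mathcal R'=\mathcal D$.*

**(ii)** *The functors $S_{\mathcal C}\alpha^m$ and $K\alpha^d$ preserve every $\mathcal B_i$ and restrict to autoequivalences $s,t$ of $\mathcal R$. The functors $S_{\mathcal D}\beta^n$ and $T\beta^d$ preserve every $\mathcal B'_i$ (when $n>0$) and restrict to autoequivalences $s',t'$ of $\mathcal R'$.*

**(iii)** *The functor $\Psi$ restricts to a spherical functor $\Phi\colon\mathcal R\to\mathcal R'$.*

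**(iv)** *The categories $\mathcal R,\mathcal R'$ have Serre functors, and*
$$S_{\mathcal R}^{d/c}\cong K_\Phi^{m/c}\,t^{-m/c}\,s^{d/c},\qquad S_{\mathcal R'}^{d/c}\cong T_\Phi^{n/c}\,(t')^{-n/c}\,(s')^{d/c}.$$
*The functors $K_\Phi,t,s$ commute pairwise, and so do $T_\Phi,t',s'$.*

The geometric statement [KP, Theorem 1.1] is the case where $\mathcal C=\mathrm D^b(M)$ and $\mathcal D=\mathrm D^b(X)$ for smooth projective varieties, and $\alpha,\beta$ are tensor products with line bundles.

### Previous proofs

Kuznetsov [Ku] proved the case $\mathcal R=0$. Kuznetsov and Perry extended his method, and theirs is the only proof of the general theorem known to me. Barbacovi and Segal [BS] gave a shorter derivation for smooth complex Fano complete intersections in projective space. It uses matrix factorizations and does not treat the general statement.

The main difficulty is to compute $T_\Phi$. In [KP] this is done with the rotation functors $O$ and $O'$, obtained by composing $\alpha$ and $\beta$ with mutations. The computation has four parts.

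1. Comparison morphisms $\Psi O^i\to (O')^i\Psi$ are constructed, and an induction finds subcategories on which they are invertible (Lemma 4.13).
2. A second induction, through morphisms of triangles of functors, produces triangles $\Psi O^i\Psi^!\to (O')^i\to T\beta^i$ (Proposition 4.14).
3. For $d<m$, the last of these triangles is compared with the triangle defining $T_\Phi$ (Lemma 4.15 and Proposition 4.16).
4. For $d=m$, a separate argument builds on theorems of Addington [Ad] and Halpern-Leistner–Shipman [HLS] (Appendix A).

### What is new

We replace all four parts by one observation about the "window"
$$\mathcal W=\langle\mathcal R,\mathcal B_0,\dots,\mathcal B_{d-1}\rangle .$$
*The functor $\Psi$ is bijective on morphisms from each component of $\mathcal W$ to each later component.* By the five lemma, the twist of $\Psi|_{\mathcal W}$ is therefore the product of the twists of the components. On $\beta^d(\mathcal R')$ this twist is just $T$, and the formula for $T_\Phi$ follows for all $d\le m$ at once. The rotation functors of $\mathcal C$ and $\mathcal D$ are never compared.

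Factorizations of twists are known for full exceptional collections [Ca], for spherical functors with suitably decomposed source ([AA], [HLS, Theorem 4.14]), and for gluings of two spherical functors [Ba]. The hypothesis of our Lemma 1 is Canonaco's condition from [Ca]. We need the lemma for arbitrary components and without sphericity, since the twist of $\Psi|_{\mathcal W}$ is not invertible when $d<m$ and $\mathcal B\ne0$. We prove it directly.

The routine parts of the argument (Lemma 2 and Steps 1, 2 and 5) are condensed from [Ku], [KS] and [KP]. They are proved in full here, and no result of those papers is assumed.

## 2. Standard facts

We use only the following general facts.

**(A)** A semiorthogonal sequence of admissible subcategories generates an admissible subcategory. If $\mathcal A\subset\mathcal C$ is admissible, then $\mathcal C=\langle\mathcal A^\perp,\mathcal A\rangle=\langle\mathcal A,{}^\perp\mathcal A\rangle$. The inclusion of $\mathcal A^\perp$ has a left adjoint, which kills $\mathcal A$, and the inclusion of ${}^\perp\mathcal A$ has a right adjoint [BK].

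**(B)** A Serre functor commutes with all autoequivalences [BO, Proposition 1.3]. If $\mathcal C$ has a Serre functor, an admissible subcategory $\xi\colon\mathcal A\hookrightarrow\mathcal C$ has Serre functor $\xi^!S_{\mathcal C}\xi$, with inverse $\xi^*S_{\mathcal C}^{-1}\xi$ [BK].

**(C)** If $F$ is spherical, then $F^!\cong K_FF^*[1]$. This is part of the equivalence of the usual definitions of sphericity [AL, Theorem 5.1].

**(D)** If $G\cong gFf^{-1}$ with $f,g$ equivalences, then $K_G\cong fK_Ff^{-1}$ and $T_G\cong gT_Fg^{-1}$. This follows from uniqueness of adjoints.

**(E)** If $\operatorname{Hom}^\bullet(a,K_Fx)=0$, then $F\colon\operatorname{Hom}^\bullet(a,x)\to\operatorname{Hom}^\bullet(Fa,Fx)$ is bijective. To see this, apply $\operatorname{Hom}^\bullet(a,-)$ to the unit triangle of $x$.

The twist of the inclusion of an admissible subcategory $\mathcal A$ is the *left mutation* $L_{\mathcal A}$. It takes values in $\mathcal A^\perp$. By (D), it commutes with every autoequivalence preserving $\mathcal A$.

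## 3. Two lemmas

**Lemma 1** (factorization). *Let $F\colon\mathcal C\to\mathcal D$ be any functor with a right adjoint. For admissible $\mathcal A\subset\mathcal C$, let $T_{\mathcal A}\colon\mathcal D\to\mathcal D$ be the twist of $F|_{\mathcal A}$. Let $\mathcal A_1,\dots,\mathcal A_r$ be a semiorthogonal sequence of admissible subcategories such that*
$$\operatorname{Hom}^\bullet(\mathcal A_i,K_F\mathcal A_j)=0\qquad\text{for }i<j.$$
*Then $T_{\langle\mathcal A_1,\dots,\mathcal A_r\rangle}\cong T_{\mathcal A_1}\cdots T_{\mathcal A_r}$.*

*Proof.* The hypothesis passes to the pair $\mathcal A_1,\langle\mathcal A_2,\dots,\mathcal A_r\rangle$, so it suffices to treat $r=2$. Put $\mathcal A=\langle\mathcal A_1,\mathcal A_2\rangle$.

Call an arrow $u\colon Fa\to y$ with $a\in\mathcal A$ *$\mathcal A$-universal* if
$$\operatorname{Hom}^\bullet(b,a)\to\operatorname{Hom}^\bullet(Fb,y),\qquad f\mapsto u\circ F(f),$$
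is bijective for all $b\in\mathcal A$. By Yoneda, the adjoint arrow $a\to(F|_{\mathcal A})^!y$ is then invertible. It identifies $u$ with the counit, so $\operatorname{Cone}(u)\cong T_{\mathcal A}y$.

Let $u\colon Fa\to y$ be the counit of $F|_{\mathcal A}$ at $y$. Let $a_2\to a\to a_1$ be the decomposition triangle, with $a_i\in\mathcal A_i$. The octahedral axiom for the composite $u_2\colon Fa_2\to Fa\to y$ gives a morphism of triangles
$$\begin{array}{ccccc}
Fa_2&\longrightarrow&Fa&\longrightarrow&Fa_1\\
\big\Vert&&\big\downarrow{\scriptstyle u}&&\big\downarrow{\scriptstyle u_1}\\
Fa_2&\xrightarrow{\ u_2\ }&y&\longrightarrow&y'
\end{array}$$
with $\operatorname{Cone}(u)\cong\operatorname{Cone}(u_1)$.

Since $\operatorname{Hom}^\bullet(\mathcal A_2,a_1)=0$, the arrow $u_2$ is $\mathcal A_2$-universal. Hence $y'\cong T_{\mathcal A_2}y$.

For $b\in\mathcal A_1$, applying $F$ and composing with the vertical arrows gives a map of long exact sequences
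$$\begin{array}{ccccc}
\operatorname{Hom}^\bullet(b,a_2)&\to&\operatorname{Hom}^\bullet(b,a)&\to&\operatorname{Hom}^\bullet(b,a_1)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\operatorname{Hom}^\bullet(Fb,Fa_2)&\to&\operatorname{Hom}^\bullet(Fb,y)&\to&\operatorname{Hom}^\bullet(Fb,y').
\end{array}$$
The first vertical map is bijective by (E), and the second because $u$ is universal. By the five lemma, $u_1$ is $\mathcal A_1$-universal. Therefore
$$T_{\mathcal A}y\cong\operatorname{Cone}(u_1)\cong T_{\mathcal A_1}y'\cong T_{\mathcal A_1}T_{\mathcal A_2}y .$$
Here $a,a_1,a_2$ are functors of $y$, and we take the octahedron in the category of enhanced endofunctors of $\mathcal D$. So these are isomorphisms of functors. ∎

The second lemma is a form of [KS, Theorem 2.8]. It does not involve $\Psi$.

**Lemma 2** (rotation). *Assume that $(\mathcal C,\alpha,\mathcal B,m)$ satisfies (H1), with $\mathcal B$ admissible and $m\geq1$. Let $\xi\colon\mathcal R\hookrightarrow\mathcal C$ be the inclusion.*

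**(a)** *We have $\mathcal R={}^\perp\langle\mathcal B_{-m},\dots,\mathcal B_{-1}\rangle$, and $\mathcal R$ is admissible.*

**(b)** *The functor $L_{\mathcal B}\alpha$ restricts to an autoequivalence $O$ of $\mathcal R$.*

**(c)** *Let $V$ be an autoequivalence of $\mathcal C$ that commutes with $\alpha$ and satisfies $V(\mathcal B)=\mathcal B_{-k}$. Then $V\alpha^k$ preserves every $\mathcal B_i$ and restricts to an autoequivalence $v$ of $\mathcal R$ commuting with $O$. If $0\le k\le m$, then*
$$\xi^!V\xi\cong O^{-k}v .$$
*In particular, $S_{\mathcal R}\cong O^{-m}s$, where $s=(S_{\mathcal C}\alpha^m)|_{\mathcal R}$.*

*Proof.* An autoequivalence that commutes with $\alpha$ and preserves $\mathcal B$ preserves every $\mathcal B_i$, hence also $\mathcal R$. It also commutes with $L_{\mathcal B}\alpha$. This applies to $V\alpha^k$, and in particular to $S_{\mathcal C}\alpha^m$.

(a) Since $S_{\mathcal C}(\mathcal B_i)=\mathcal B_{i-m}$, Serre duality gives
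$$\mathcal R=\langle\mathcal B_0,\dots,\mathcal B_{m-1}\rangle^\perp={}^\perp\langle\mathcal B_{-m},\dots,\mathcal B_{-1}\rangle.$$
By (A), $\xi$ has both adjoints.

(b) For $x\in\mathcal R$, consider the functorial triangle
$$b\to\alpha x\to L_{\mathcal B}\alpha x,\qquad b\in\mathcal B .$$
The first two terms lie in $\mathcal B_j^\perp$ for $1\le j<m$, and the third lies in $\mathcal B_0^\perp$. So the third lies in $\mathcal R$, and $O\colon\mathcal R\to\mathcal R$ is defined.

For $0\le j<m$ the functor $\xi^*\alpha^j$ kills $b$, so $\xi^*\alpha^{j+1}\xi\cong(\xi^*\alpha^j\xi)\,O$. Thus
$$O^k\cong\xi^*\alpha^k\xi\qquad(0\le k\le m).\tag{1}$$
In particular, $O^m\cong\xi^*S_{\mathcal C}^{-1}\xi\,s\cong S_{\mathcal R}^{-1}s$ is an autoequivalence. Hence so is $O$.

(c) Only the formula remains to be proved. Taking right adjoints in (1) gives $\xi^!\alpha^{-k}\xi\cong O^{-k}$. Therefore $\xi^!V\xi\cong\xi^!\alpha^{-k}\xi\,v\cong O^{-k}v$. ∎

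## 4. Proof of the theorem

By (D), $K$ commutes with $\alpha$ and $T$ commutes with $\beta$. In particular, $K(\mathcal B_i)=\mathcal B_{i-d}$ for all $i$. By (H1) and Lemma 2(a),
$$\begin{aligned}
\operatorname{Hom}^\bullet(\mathcal B_i,\mathcal B_j)&=0&&\text{for }0<i-j<m,\\
\operatorname{Hom}^\bullet(\mathcal B_i,\mathcal R)&=0&&\text{for }0\le i<m,\\
\operatorname{Hom}^\bullet(\mathcal R,\mathcal B_i)&=0&&\text{for }-m\le i<0.
\end{aligned}\tag{2}$$
From now on, $T_{\mathcal A}$ denotes the twist of $\Psi|_{\mathcal A}$.

### Step 1. Part (i) and the inclusion $\Psi(\mathcal R)\subset\mathcal R'$

We may assume $n>0$. For $0\le j\le i<n$, (2) gives
$$\operatorname{Hom}^\bullet(\mathcal B_i,K\mathcal B_j)=\operatorname{Hom}^\bullet(\mathcal B_i,\mathcal B_{j-d})=0,\qquad
\operatorname{Hom}^\bullet(\mathcal B_i,K\mathcal R)=\operatorname{Hom}^\bullet(\mathcal B_{i+d},\mathcal R)=0 .$$
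By (E), $\Psi$ is bijective on morphisms from $\mathcal B_i$ to $\mathcal B_j$ and from $\mathcal B_i$ to $\mathcal R$. So $\Psi|_{\mathcal B}$ is fully faithful, the sequence $\mathcal B'_0,\dots,\mathcal B'_{n-1}$ is semiorthogonal, and its right orthogonal $\mathcal R'$ contains $\Psi(\mathcal R)$. Since $\Psi|_{\mathcal B}$ has both adjoints, $\mathcal B'$ is admissible. Now (A) gives (i).

### Step 2. Part (ii)

For $\mathcal C$, apply Lemma 2(c) to $S_{\mathcal C}$ and $K$.

For $\mathcal D$, we use two isomorphisms:
$$T\Psi\cong\Psi K[2],\qquad S_{\mathcal D}\Psi\cong\Psi S_{\mathcal C}K^{-1}[-1].\tag{3}$$
The first follows from the octahedral axiom for $\Psi\to\Psi\Psi^!\Psi\to\Psi$. Indeed, the composite is the identity, and the two arrows have cones $\Psi K[1]$ and $T\Psi$. The second follows from (C) and Yoneda, since
$$\operatorname{Hom}(y,S_{\mathcal D}\Psi x)\cong\operatorname{Hom}(x,\Psi^!y)^\vee\cong\operatorname{Hom}(K^{-1}x[-1],\Psi^*y)^\vee\cong\operatorname{Hom}(y,\Psi S_{\mathcal C}K^{-1}x[-1]).$$

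If $n>0$, then (3) gives $T(\mathcal B')=\mathcal B'_{-d}$ and $S_{\mathcal D}(\mathcal B')=\mathcal B'_{-n}$. So Lemma 2 applies to $(\mathcal D,\beta,\mathcal B',n)$, and its part (c) gives the claim. If $n=0$, there is nothing to prove.

### Step 3. The window

Put
$$\mathcal W=\langle\mathcal R,\mathcal B_0,\dots,\mathcal B_{d-1}\rangle=\langle\mathcal B_d,\dots,\mathcal B_{m-1}\rangle^\perp .$$
Its components satisfy the hypothesis of Lemma 1. Indeed, $K\mathcal B_j=\mathcal B_{j-d}$, and (2) gives
$$\operatorname{Hom}^\bullet(\mathcal R,\mathcal B_{j-d})=0\quad(0\le j<d),\qquad
\operatorname{Hom}^\bullet(\mathcal B_i,\mathcal B_{j-d})=0\quad(0\le i<j<d).$$
Also $T_{\mathcal B_i}\cong\beta^iT_{\mathcal B}\beta^{-i}$ by (D). Therefore
$$T_{\mathcal W}\,\beta^d\cong T_{\mathcal R}\,T_{\mathcal B_0}\cdots T_{\mathcal B_{d-1}}\,\beta^d\cong T_{\mathcal R}\,(T_{\mathcal B}\beta)^d.\tag{4}$$

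We restrict each term of (4) to $\mathcal R'$.

- Let $y\in\mathcal R'$. For $d\le j<m$ we have $\operatorname{Hom}^\bullet(\mathcal B_j,\Psi^!\beta^dy)=\operatorname{Hom}^\bullet(\mathcal B'_{j-d},y)=0$. So $\Psi^!\beta^dy\in\mathcal W$, and the counits of $\Psi|_{\mathcal W}$ and $\Psi$ agree on $\beta^d(\mathcal R')$. Thus $T_{\mathcal W}\beta^d$ restricts to $t'$.
- The right adjoint of $\Phi$ is the restriction to $\mathcal R'$ of $(\Psi\xi)^!=\xi^!\Psi^!$, with the same unit and counit. Thus $T_{\mathcal R}$ restricts to $T_\Phi$.
- The functor $T_{\mathcal B}\beta$ restricts to an endofunctor $O'$ of $\mathcal R'$. This is trivial if $n=0$. If $n>0$, then $T_{\mathcal B}\cong L_{\mathcal B'}$ by (i), so $O'$ is the autoequivalence given by Lemma 2(b) for $\mathcal D$.

So (4) becomes
$$t'\cong T_\Phi\,(O')^d.\tag{5}$$

### Step 4. Part (iii)

The functor $\Phi$ has both adjoints, namely the restrictions of $\xi^*\Psi^*$ and $\xi^!\Psi^!$. Its unit is $\mathrm{id}\cong\xi^!\xi\to\xi^!\Psi^!\Psi\xi$. By Lemma 2(c),
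$$K_\Phi\cong\xi^!K\xi\cong O^{-d}\,t,\tag{6}$$
which is an autoequivalence.

If $n>0$, then $T_\Phi$ is an autoequivalence by (5).

If $n=0$, then (5) shows that $T_\Phi$ has a right inverse. Put $\mathcal N=\langle\mathcal B_{-m},\dots,\mathcal B_{-1}\rangle$, so that $\mathcal C=\langle\mathcal N,\mathcal R\rangle$ by Lemma 2(a). Since $d=m$, we have $K^{-1}\mathcal N=\langle\mathcal B_0,\dots,\mathcal B_{m-1}\rangle$, so $\operatorname{Hom}^\bullet(\mathcal N,K\mathcal R)=0$. Lemma 1 gives $T\cong T_{\mathcal N}T_\Phi$, so $T_\Phi$ also has a left inverse.

In both cases $\Phi$ is spherical.

### Step 5. Part (iv)

The functors $S_{\mathcal C},K,\alpha$ commute pairwise, so $s$ and $t$ commute. Both commute with $O$ by Lemma 2(c). Hence
$$S_{\mathcal R}\cong O^{-m}s\qquad\text{and}\qquad K_\Phi\cong O^{-d}t$$
lie in the abelian group generated by the isomorphism classes of $O,s,t$. In this group,
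$$S_{\mathcal R}^{d/c}=O^{-md/c}\,s^{d/c}=K_\Phi^{m/c}\,t^{-m/c}\,s^{d/c}.$$

If $n>0$, the same argument shows that $O',s',t'$ commute. Lemma 2(c) and (5) give $S_{\mathcal R'}\cong(O')^{-n}s'$ and $T_\Phi\cong(O')^{-d}t'$. Hence $T_\Phi,t',s'$ commute, and
$$S_{\mathcal R'}^{d/c}\cong(O')^{-nd/c}\,(s')^{d/c}\cong T_\Phi^{n/c}\,(t')^{-n/c}\,(s')^{d/c}.$$

If $n=0$, then $d/c=1$, and the second formula says $S_{\mathcal D}\cong s'$, which is the definition of $s'$. This functor commutes with all autoequivalences. Finally, (3) gives $t'\Phi\cong\Phi\,t[2]$, so $t'$ commutes with $T_\Phi$ by (D). ∎
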